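\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newtheorem*{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\begin{document}
\centerline{\LARGE Solitons and spectra:}
\vskip 0.2cm
\centerline{\LARGE Sharp scale relations and extremal waves}
\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
One-scale analysis predicts a relation between the amplitude $A$, width $L$ and velocity $V$ of a solitary wave, but gives no bound on its error. We prove such a relation, with constants independent of the dispersion, for KdV-type equations with an arbitrary increasing symbol $m$, local or nonlocal. It holds for all waves with a bell-shaped spectrum, in particular for ground states. We also obtain optimal inequalities, whose extremals are the KdV soliton, the Benjamin--Ono soliton and a band-limited wave. For a quadratic nonlinearity and any dispersion between Benjamin--Ono and KdV they read $3V/2\le A\le 2V$ and $m(1/(\sqrt2L))\le V\le 2m(1/L)$.
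\end{abstract}
\vskip 0.5cm
PACS numbers: 05.45.Yv, 02.30.Jr, 02.30.Nw, 47.35.Fg

\section{Introduction}

The solitary waves of most nonlinear dispersive equations have no closed form. When the dispersion is nonlocal or of high order, they cannot be found by quadrature either. It is then useful to know how their amplitude $A$, width $L$ and velocity $V$ are related without knowing the profile.

Ludu, O'Connell and Draayer \cite{lod} proposed a one-scale analysis (OSA) for this purpose. It replaces the $n$-th derivative of the wave by $\pm A/L^n$ and so produces an algebraic equation. The rule was developed further in \cite{lk,zl}. It reproduces the scaling of many exact solutions, but it is heuristic. Its derivation in \cite{lod} keeps one dominant term of a wavelet expansion, and determines neither the signs nor the size of the error.

The rigorous theory has mainly addressed other questions: existence \cite{wein}, stability \cite{albert}, uniqueness \cite{at,fl} and symmetry \cite{ls}. For the fractional KdV equation, the dependence of the amplitude on the order of dispersion has been studied numerically \cite{duran}. For fractional Laplacians of order below two, a lower bound on the amplitude follows from the Hamiltonian estimates of Cabr\'e and Sire \cite{cs}. Hamiltonian identities for convolution equations are given in \cite{bs}.

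In this paper we prove the OSA relation for a class of equations with arbitrary dispersion, and find optimal constants. We work with the spectrum of the wave. Positivity of the spectrum was used by Albert \cite{albert} in stability theory, and we obtain its monotonicity by the Fourier rearrangement of Lenzmann and Sok \cite{ls}. Section 2 gives the general scale relations. Section 3 gives the sharp ones, with examples collected in Table 1. To our knowledge these inequalities are new, apart from the case just quoted from \cite{cs} and the standard Pohozaev bound in Theorem 2. Two Appendices contain the proofs.

\section{Scale analysis of solitary waves}

We consider the equations
\begin{equation}\label{pde}
u_t+(u^p)_x-(m(D)u)_x=0,
\end{equation}
where $p\ge2$ is an integer and $m(D)$ is the Fourier multiplier with symbol $m(\xi)$. Throughout, $m$ is even, continuous and strictly increasing on $[0,\infty)$, with $m(0)=0$. For $p=2$, the symbols $\xi^2$ and $|\xi|$ give the KdV and Benjamin--Ono (BO) equations. A wave $u(x-Vt)$ with $V>0$ satisfies $Vu+m(D)u=u^p$. In terms of its spectrum $\Phi$,
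\begin{equation}\label{prof}
u(x)=\int\Phi(\xi)e^{ix\xi}\,d\xi,\qquad (V+m)\Phi=\Phi^{*p},
\end{equation}
where $\Phi^{*p}$ is the $p$-fold convolution.

A function is {\it bell-shaped} if it is even, nonnegative and nonincreasing on $[0,\infty)$. A nonzero solution of eq.(\ref{prof}) is {\it admissible} if $\Phi$ is bounded and bell-shaped, with $\int(1+\xi^2)\Phi<\infty$. Its amplitude and width are defined by the OSA substitution at the crest:
\begin{equation}
u(0)=\max|u|=A,\qquad u_{xx}(0)=-A/L^2 .
\end{equation}
With this choice of signs, OSA predicts $V+m(1/L)=A^{p-1}$.

The admissible class contains the waves of least action. A {\it ground state} is a real solution of finite energy which maximizes
$$
\int u^{p+1}\,dx\Big/\Big(\int u\,(V+m(D))u\,dx\Big)^{(p+1)/2}.
$$
We say that $m$ has {\it order at least $\alpha$} if $m(\xi)/\xi^\alpha$ is nondecreasing for $\xi>0$. The critical Sobolev order is $\alpha_c=(p-1)/(p+1)$.

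\begin{proposition}
If $m$ has order at least $\alpha>\alpha_c$, then ground states exist for every $V>0$. Each of them is admissible, up to a translation and, for odd $p$, a sign.
\end{proposition}

This is an adaptation of \cite{ls}, where $p$ is odd. Our first result shows that the OSA prediction is correct within a fixed factor. It needs no further assumption on $m$.

\begin{theorem}
Every admissible wave satisfies
\begin{equation}\label{osa}
\frac{1}{\sqrt{3p}}\,A^{p-1}\le V+m(1/L)\le\frac{3p}{2}\,A^{p-1}.
\end{equation}
\end{theorem}

OSA gives one equation for three parameters. In the examples of \cite{lod} a second relation, such as $V\sim A$, is supplied separately. For ground states it follows from the equation.

\begin{theorem}
For each $\alpha>\alpha_c$ there is a constant $c=c(p,\alpha)$ such that, for all symbols of order at least $\alpha$ and all $V>0$, the ground states satisfy
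$$
V<A^{p-1}\le cV,\qquad c^{-1}\le L\,m^{-1}(V)\le c .
$$
The range of $\alpha$ cannot be enlarged: for $m=|\xi|^\alpha$ one has $A^{p-1}\ge\alpha V/(\alpha-\alpha_c)$, which diverges as $\alpha\downarrow\alpha_c$.
\end{theorem}

\section{The three extremal waves}

We now determine optimal constants. The first extremal is the soliton of the generalized KdV equation, for which the OSA relation is exact.

\begin{theorem}
The following hold for every admissible wave.
\begin{enumerate}
\item[(a)] If $m(\xi)/\xi^2$ is nonincreasing, then $A^{p-1}\ge\frac{p+1}{2}V$. If it is nondecreasing, then $A^{p-1}\le\frac{p+1}{2}V$.
\item[(b)] If $s\mapsto m(\sqrt s)$ is concave, then $A^{p-1}-V\le m(1/L)$. If it is convex, then $A^{p-1}-V\ge m(1/L)$.
\item[(c)] If $m$ has order at least $\alpha$, with $2\alpha_c<\alpha\le2$, then $A^{p-1}\le\alpha V/(\alpha-2\alpha_c)$.
\end{enumerate}
In (a) and (b), equality holds if and only if $m$ is a multiple of $\xi^2$.
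\end{theorem}

The second extremal is the algebraic soliton of the BO equation. We call $m$ {\it superadditive} if $m(\xi+\eta)\ge m(\xi)+m(\eta)$ for all $\xi,\eta\ge0$, and {\it subadditive} if the opposite inequality holds.

\begin{theorem}
Let $p=2$. The following hold for every admissible wave.
\begin{enumerate}
\item[(a)] If $m$ is superadditive, then $A\le2V$. If it is subadditive, then $A\ge2V$.
\item[(b)] If $m$ is convex on $[0,\infty)$, then $A-V\ge m\big(L^{-1}\sqrt{1-V/A}\big)$. If it is concave there, the opposite inequality holds.
\end{enumerate}
In each case, equality holds if and only if $m$ is a multiple of $|\xi|$.
\end{theorem}

Together, these two integrable equations bound all the equations between them.

\begin{corollary}
Let $p=2$, let $m$ be convex, and let $m(\sqrt s)$ be concave. Then ground states exist at every velocity $V>0$, and every admissible wave satisfies
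\begin{equation}\label{between}
\tfrac32V\le A\le2V,\qquad m\Big(\frac{1}{\sqrt2\,L}\Big)\le V\le2\,m\Big(\frac1L\Big).
\end{equation}
The first and last inequalities are equalities exactly for KdV. The other two are equalities exactly for BO.
\end{corollary}

This class is closed under sums. It contains the fractional symbols $|\xi|^\alpha$ with $1\le\alpha\le2$, the Smith symbol $\sqrt{1+\xi^2}-1$, and the intermediate long wave symbol $\xi\coth\xi-1=\sum_{n\ge1}2\xi^2/(\xi^2+\pi^2n^2)$.

The third extremal gives the smallest amplitude that any dispersion allows at a given velocity. Formally, its symbol is zero inside a band and infinite outside.

\begin{theorem}
There is a bounded bell-shaped function $\Psi\ne0$ such that
\begin{equation}\label{band}
\Psi=\Psi^{*p}\ \hbox{ for }|\xi|<1,\qquad \Psi=0\ \hbox{ for }|\xi|>1 .
\end{equation}
The number $a_p=(\int\Psi)^{p-1}$ is the same for all such functions, and $a_p>1$. For every symbol, every admissible wave satisfies
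$$
A^{p-1}\ge a_pV .
$$
The constant is optimal: for the ground states of $m=|\xi|^\alpha$, the ratio $A^{p-1}/V$ tends to $a_p$ as $\alpha\to\infty$. Moreover, $6/5\le a_2\le9/7$.
\end{theorem}

The proof identifies $a_p^{1/(p-1)}$ as the least integral of a nonzero bounded bell-shaped function with $F\le F^{*p}$. The opposite inequality, $F\ge F*F$, was studied in \cite{cjll}.

Table 1 compares these results with exact solutions. For the fractional KdV equation with $p=2$, the ratio $A/V$ is unbounded as $\alpha\downarrow1/3$. It crosses the value $2$ only at $\alpha=1$, crosses $3/2$ only at $\alpha=2$, and tends to $a_2$ as $\alpha\to\infty$.

\section{Comments and conclusions}

For eq.(\ref{pde}), the one-scale rule holds as a two-sided inequality whose constants depend only on the nonlinearity. The shape of the symbol decides on which side of the KdV and BO values a wave lies. This gives a test of models that does not require fitting $m$. For example, a ground state with $p=2$ and $A>2V$ cannot come from a superadditive dispersion.

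The results depend only on the profile equation. They therefore apply to standing waves $e^{iVt}u(x)$ of $i\psi_t=m(D)\psi-|\psi|^{p-1}\psi$ with odd $p$. They also apply to waves of speed $v>1$ of the regularized equation $u_t+u_x+(u^p)_x+m(D)u_t=0$, with $V=v-1$ and symbol $vm$.

We do not claim that the constants in Theorems 1 and 2 are optimal, and we have not proved that $A/V$ is monotone in $\alpha$. Waves whose spectrum is not bell-shaped are not covered. Neither are the equations with dissipation or nonlinear dispersion that also appear in \cite{lod}.

\section{Appendices}

A bell-shaped function is a superposition of indicators of centered intervals. Hence convolutions of bell-shaped functions are bell-shaped. An admissible spectrum is continuous, by eq.(\ref{prof}). It is also positive everywhere, because positivity on $(-r,r)$ implies positivity on $(-pr,pr)$. Integration of eq.(\ref{prof}) gives $A^{p-1}>V$.

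\subsection{Appendix 1}

Here we prove the Proposition and the amplitude bounds of Theorem 2. After rescaling $u$ and $x$ we may take $V=1$ and $m(1)=1$. Then $m(\xi)\ge\xi^\alpha$ for $\xi\ge1$, and $m(\xi)\le\xi^\alpha$ for $0\le\xi\le1$. Ground states maximize $J=N/Q^{(p+1)/2}$, where
$$
N(\Phi)=\Phi^{*(p+1)}(0),\qquad Q(\Phi)=\int(1+m)|\Phi|^2,\qquad \Phi(-\xi)=\overline{\Phi(\xi)} .
$$

{\it Existence.} Let $\Phi^\#$ be the symmetric decreasing rearrangement of $|\Phi|$. The Brascamp--Lieb--Luttinger inequality \cite{bll} states that an integral of a product of nonnegative functions of linear forms does not decrease when every function is rearranged. Thus $N(\Phi)\le N(|\Phi|)\le N(\Phi^\#)$. Since $m$ is strictly increasing, $Q(\Phi^\#)\le Q(\Phi)$, with equality only if $|\Phi|=\Phi^\#$. It therefore suffices to maximize over bell-shaped $\Phi$ with $Q\le1$.

For these functions $2\Phi(\xi)^2\int_0^{|\xi|}(1+m)\le1$, so
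$$
\Phi(\xi)\le C\min\big(|\xi|^{-1/2},|\xi|^{-(1+\alpha)/2}\big).
$$
The right side lies in $L^{q}$, $q=(p+1)/p$, because $\alpha>\alpha_c$. By Helly's theorem and dominated convergence, a maximizing sequence has a subsequence converging pointwise and in $L^q$. Young's inequality makes $N$ continuous on $L^q$, and Fatou's lemma applies to $Q$. The limit is therefore a maximizer. By its Euler--Lagrange equation, a multiple of it solves eq.(\ref{prof}).

{\it Admissibility.} Let $\Phi$ be any ground state. Then $N(\Phi)=Q(\Phi)=:\mathcal E$, with $\mathcal E=(\max J)^{-2/(p-1)}$. The function $G=|\Phi|$ is also a maximizer, with the same $N$ and $Q$. Hence it is bell-shaped and solves eq.(\ref{prof}).

Suppose that $G\in L^{1/(1-\delta)}$ with $0<\delta\le1/(p+1)$. This is true for $\delta=1/(p+1)$. We have $(1+m)^{-1}\in L^{1/\tau}$ for $0<\tau<\alpha$. Young's and H\"older's inequalities in eq.(\ref{prof}) then allow us to replace $\delta$ by $p\delta-\tau$, provided $\tau\le p\delta$. Fix $\tau_0\in(\alpha_c,\alpha)$ and take $\tau=\min(\tau_0,p\delta)$. Each step either reaches $\delta=0$ or lowers $\delta$ by at least $\tau_0-\alpha_c$. Thus $G\in L^1\cap L^2$. By eq.(\ref{prof}), $G$ and $\Phi$ are bounded and continuous, and $G>0$.

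Put $A=\int G$ and $w_n=\min(\xi^2,n)$. Since $w_n(\sum_{i=1}^p\xi_i)\le p\sum_i w_n(\xi_i)$,
$$
\int(1+m)w_nG\le p^2A^{p-1}\int w_nG .
$$
Choosing $k$ with $m(k)=p^2A^{p-1}$ gives $\int_{|\xi|>k}w_nG\le p^2A^pk^2$ for every $n$. Hence $\int\xi^2G<\infty$, and $G$ is admissible.

Let $\omega=\Phi/G$. The equality $N(\Phi)=N(G)$ forces $\omega(\xi_1)\cdots\omega(\xi_{p+1})=1$ whenever $\sum\xi_i=0$. In particular $\omega(0)=\pm1$ and $\omega(0)^{p+1}=1$. The choice $(\xi,\eta,-\xi-\eta,0,\dots,0)$ shows that $\omega(0)\omega$ is a continuous character. So $\Phi=\omega(0)e^{-ix_0\xi}G$ for some $x_0$, which proves the Proposition.

{\it Amplitude bounds.} If $g$ is bell-shaped, then $g^{*(p+1)}$ is largest at the origin. Its integral over $|\xi|\le(p+1)k$ is at least $(\int_{-k}^kg)^{p+1}$. Therefore
\begin{equation}\label{low}
N(g)\ge\frac{1}{(2p+2)k}\Big(\int_{-k}^kg\Big)^{p+1}.
\end{equation}
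For the indicator of $[-1,1]$ we have $Q\le4$, so $\max J\ge1/(2p+2)$ and
\begin{equation}\label{energy}
\mathcal E\le(2p+2)^{2/(p-1)} .
\end{equation}
Let $\Phi$ be an admissible ground state, and define $k$ by $m(k)=2A^{p-1}$. Then $1\le k\le(2A^{p-1})^{1/\alpha}$, and eq.(\ref{prof}) gives $\int_{|\xi|>k}\Phi\le A^p/m(k)=A/2$. By eq.(\ref{low}),
$$
(A/2)^{p+1}\le(2p+2)\,\mathcal E\,(2A^{p-1})^{1/\alpha}.
$$
Since $(p-1)/\alpha<p+1$, this bounds $A$ in terms of $p$ and $\alpha$.

For $m=|\xi|^\alpha$, stationarity of $J$ under dilations gives the Pohozaev identity $\alpha\int m\Phi^2=\alpha_c\mathcal E$. Thus $\int\Phi^2=(1-\alpha_c/\alpha)\mathcal E$. Young's inequality gives $\mathcal E\le A^{p-1}\int\Phi^2$, and so $A^{p-1}\ge\alpha/(\alpha-\alpha_c)$.

\subsection{Appendix 2}

For an admissible wave, $\Phi/A$ is a probability density. Let $X,X_1,\dots,X_p$ be independent with this density, and put $S=X_1+\dots+X_p$. Then $\sigma^2:=\E X^2=1/L^2$. Eq.(\ref{prof}) states that, for every measurable $h\ge0$,
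\begin{equation}\label{master}
\E\big[(V+m(X))\,h(X)\big]=A^{p-1}\,\E\,h(S).
\end{equation}
In particular,
\begin{equation}\label{mean}
\E\,m(X)=A^{p-1}-V .
\end{equation}

{\it Proof of Theorem 1.} Since $\Phi$ is bell-shaped, $\E[X^2;|X|\le\sigma]\le\sigma^2/3$. Taking $h=\xi^2$ in eq.(\ref{master}), we find
$$
pA^{p-1}\sigma^2\ge(V+m(\sigma))\,\E[X^2;|X|>\sigma]\ge\tfrac23(V+m(\sigma))\sigma^2 .
$$
This is the upper bound. Taking for $h$ the indicator of $[-k,k]$ gives
\begin{equation}\label{small}
V+m(k)\ge A^{p-1}\,\Prob(|S|\le k).
\end{equation}
Gauss's inequality \cite{dj} states that a variable with bell-shaped density and variance $s^2$ lies in $[-k,k]$ with probability at least $k/(\sqrt3s)$, if $k\le2s/\sqrt3$. Applied to $S$, with $s^2=p\sigma^2$ and $k=\sigma$, it gives the lower bound. \qed

\medskip
{\it Proof of Theorem 3.} Part (b), with its equality case, is Jensen's inequality in eq.(\ref{mean}). For the other parts we derive a Fourier form of the Hamiltonian identity. Let $\xi=|X_1|$ and $\eta=|X_2|$, so that
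$$
u_x=-A\,\E[\xi\sin x\xi],\qquad m(D)u=A\,\E[m(\eta)\cos x\eta].
$$
Both expectations converge absolutely, and both functions lie in $L^2$. For $\epsilon>0$ put $\Delta=(\epsilon^2+(\xi+\eta)^2)(\epsilon^2+(\xi-\eta)^2)$. An elementary integral gives
$$
\int_0^\infty e^{-\epsilon x}u_x\,m(D)u\,dx=-A^2\,\E\,\frac{\xi^2m(\eta)(\xi^2-\eta^2+\epsilon^2)}{\Delta}.
$$
Since $m(D)u=u^p-Vu$, the left side tends to $VA^2/2-A^{p+1}/(p+1)$ as $\epsilon\to0$. On the right, $\epsilon^2\xi^2/\Delta$ is at most $1$ and tends to zero for $\xi\ne\eta$, so its contribution vanishes. Symmetrizing the remaining term, we obtain
\begin{equation}\label{ham}
\frac{A^{p-1}}{p+1}-\frac V2=\frac12\lim_{\epsilon\to0}\E[\kappa\,\theta_\epsilon],\qquad
\kappa=\frac{\xi^2m(\eta)-\eta^2m(\xi)}{\xi^2-\eta^2}.
\end{equation}
Here $\theta_\epsilon=(\xi^2-\eta^2)^2/\Delta$ lies in $[0,1]$ and increases to $1$ for $\xi\neq\eta$.

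If $m/\xi^2$ is nonincreasing then $\kappa\ge0$, and if it is nondecreasing then $\kappa\le0$. In either case the limit is $\E\kappa$, by monotone convergence. It vanishes exactly when $m/\xi^2$ is constant. This proves (a).

For (c), let $\xi=e^t\eta$ with $t>0$, and put $\rho=m(\xi)/m(\eta)\ge e^{\alpha t}$. Then
$$
\frac{\kappa}{m(\xi)+m(\eta)}=\frac{e^{2t}-\rho}{(e^{2t}-1)(1+\rho)}\le\frac{\sinh((1-\alpha/2)t)}{2\sinh t\,\cosh(\alpha t/2)}\le\frac{2-\alpha}{4}.
$$
By symmetry the same bound holds for $\xi<\eta$. By eq.(\ref{mean}), the right side of eq.(\ref{ham}) is thus at most $\frac{2-\alpha}{4}(A^{p-1}-V)$. Solving for $A^{p-1}$ gives (c). \qed

\medskip
{\it Proof of Theorem 4.} We separate positive and negative frequencies, as is usual for the BO equation. For $\xi\ge0$ define
\begin{align*}
R(\xi)&=\int_0^\infty\Phi(\eta)\Phi(\xi+\eta)\,d\eta,\\
B(\xi)&=\int_0^\infty\Phi(\eta)\Phi(\xi+\eta)\,[m(\xi+\eta)-m(\xi)-m(\eta)]\,d\eta,\\
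Kh(\xi)&=\int_0^\infty[\Phi(\xi-\eta)-\Phi(\xi+\eta)]\,h(\eta)\,d\eta .
\end{align*}
The operator $K$ is the convolution of $\Phi$ with the odd extension of $h$. Its kernel is symmetric, and it is nonnegative because $\Phi$ is bell-shaped. Since $K\Phi(\xi)=\int_0^\xi\Phi(\eta)\Phi(\xi-\eta)d\eta$, eq.(\ref{prof}) becomes
\begin{equation}\label{half}
(V+m)\Phi=K\Phi+2R .
\end{equation}

We need a second equation, for $R$. Let $f$, $r$ and $g$ be the functions with spectra $\Phi$, $R$ and $(V+m)\Phi$ on $\xi>0$, and zero on $\xi<0$. Then $u=f+\bar f$ and $|f|^2=r+\bar r$. Eq.(\ref{half}) reads $g=f^2+2r$. Therefore
$$
\bar fg-f\bar g=(r+\bar r)(f-\bar f)+2\bar fr-2f\bar r=u\,(r-\bar r).
$$
At $\xi>0$ the spectrum of the right side is $KR$. That of the left side is
$$
\int_0^\infty\Phi(\eta)\Phi(\xi+\eta)[m(\xi+\eta)-m(\eta)]\,d\eta=B+mR .
$$
Thus $mR=KR-B$. Put $W=V\Phi-2R$, so that eq.(\ref{half}) is $m\Phi=K\Phi-W$. Combining the two equations gives the key identity
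\begin{equation}\label{key}
(V+m)W=KW+2B .
\end{equation}

Eq.(\ref{key}) has a maximum principle. The translation mode $Y=\xi\Phi$ is positive for $\xi>0$, and it satisfies $(V+m)Y=\xi(\Phi*\Phi)=2KY$. Suppose that $m$ is superadditive, so that $B\ge0$. Then $W_-=\max(-W,0)$ satisfies $(V+m)W_-\le KW_-$. Multiplying by $Y$ and using the symmetry of $K$, we get
$$
I:=\int_0^\infty(V+m)YW_-\le\int_0^\infty W_-\,KY=\tfrac12I .
$$
The integral $I$ is finite, since $W$ is bounded and $\xi(\Phi*\Phi)$ is integrable. Hence $I=0$ and $W\ge0$. If $m$ is subadditive, the same argument applied to $-W$ gives $W\le0$.

It remains to compute two moments. For even $h$ we have $2\int_0^\infty hR=\int_0^\infty\!\int_0^\infty h(\xi-\eta)\Phi(\xi)\Phi(\eta)\,d\xi\,d\eta$. With $\mu=\E|X|$, this gives
\begin{equation}\label{mom}
\int_0^\infty W=\frac A4(2V-A),\qquad
\int_0^\infty\xi^2W=\frac{A^2}{2}\Big(\mu^2-\sigma^2\Big(1-\frac VA\Big)\Big).
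\end{equation}
The first formula proves (a). A convex $m$ is superadditive, so the second gives $\mu\ge\sigma\sqrt{1-V/A}$. Jensen's inequality in eq.(\ref{mean}) gives $A-V\ge m(\mu)$, and (b) follows. For concave $m$ both inequalities are reversed.

Equality in (a) or (b) forces $W=0$, and then $B=0$ by eq.(\ref{key}). Since $\Phi>0$, the symbol is additive on $[0,\infty)$, hence linear there. Conversely, for a multiple of $|\xi|$ the inequalities hold in both directions. \qed

\medskip
{\it Proof of the Corollary.} Under its hypotheses $m/\xi$ is nondecreasing and $m/\xi^2$ is nonincreasing. So ground states exist, and Theorems 3(a) and 4(a) give the bounds on $A$. Theorem 3(b) gives $V/2\le A-V\le m(\sigma)$.

Next put $t=(A-V)/V\le1$ and $k=\sigma\sqrt{1-V/A}$. Theorem 4(b) gives $m(k)\le tV$. Since $m/\xi^2$ is nonincreasing, $m(k/\sqrt t)\le m(k)/t\le V$. Finally, $k/\sqrt t=\sigma\sqrt{V/A}\ge\sigma/\sqrt2$.

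Equality in the two width bounds requires $A=3V/2$ and $A=2V$, respectively. It does hold for KdV and BO, by the equality cases of Theorems 3 and 4. \qed

\medskip
For Theorem 5 we use a comparison principle, based on the peakedness order of Birnbaum \cite{birn}. Write $[F](r)=\int_{-r}^rF$.

\begin{lemma}
Let $F$ and $G$ be nonzero, bounded, integrable and bell-shaped, with $G=0$ outside $[-1,1]$. If $[F]\le[F^{*p}]$ on $(0,\infty)$ and $[G]\ge[G^{*p}]$ on $(0,1]$, then $\int F\ge\int G$.
\end{lemma}

\begin{proof}
Let $F_1,F_2,H$ be integrable and bell-shaped, with $[F_1]\le[F_2]$. We have $[F_i*H](r)=\int F_i\,(H*1_{[-r,r]})$, and the second factor is a superposition of indicators of centered intervals. Hence $[F_1*H]\le[F_2*H]$. Replacing one factor at a time gives $[F_1^{*p}]\le[F_2^{*p}]$.

Suppose that $\rho=\int F/\int G<1$, and put
$$
\tau(\lambda)=\sup_{r>0}\frac{[F](r)}{[G](\lambda r)} .
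$$
Since $[G]$ is concave, $[G](s)\ge\min(s,1)\int G$. Thus $\tau$ is finite, and $\tau(\lambda)\le\rho$ for large $\lambda$. Concavity also gives $\tau(\lambda')\le\tau(\lambda)\le(\lambda'/\lambda)\tau(\lambda')$ for $\lambda<\lambda'$, so $\tau$ is continuous. As $\lambda\to0$ it tends to infinity. We can therefore choose $\lambda$ with $\rho<\tau<1$.

Apply the first paragraph to $F$ and $\tau\lambda G(\lambda\xi)$. For $r\le1/\lambda$ we obtain
$$
[F](r)\le[F^{*p}](r)\le\tau^p[G^{*p}](\lambda r)\le\tau^p[G](\lambda r).
$$
For $r\ge1/\lambda$ we have $[F](r)\le\rho\,[G](\lambda r)$. So $\tau\le\max(\tau^p,\rho)<\tau$, a contradiction.
\end{proof}

{\it Proof of Theorem 5.} Let $\Phi_\alpha$ be an admissible ground state for $m=|\xi|^\alpha$, with $V=1$ and $\alpha\ge2$. By Theorem 3(a), $1<A_\alpha^{p-1}\le(p+1)/2$. By eq.(\ref{energy}), the number $\Phi_\alpha(0)=\Phi_\alpha^{*p}(0)\le A_\alpha^{p-2}\mathcal E$ is bounded uniformly in $\alpha$. Eq.(\ref{prof}) then gives
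$$
\Phi_\alpha(\xi)\le\frac{C}{1+|\xi|^\alpha}\le\frac{2C}{1+\xi^2}.
$$
By Helly's theorem, every sequence $\alpha\to\infty$ has a subsequence along which $\Phi_\alpha$ converges pointwise and in $L^1\cap L^2$. The convolutions $\Phi_\alpha^{*p}$ then converge uniformly. The limit $\Psi$ solves eq.(\ref{band}), and $\int\Psi=\lim A_\alpha\ge1$.

Any solution of eq.(\ref{band}) can serve as either $F$ or $G$ in the Lemma. All solutions therefore have the same integral, and $A_\alpha^{p-1}\to a_p$. Since $\Psi>0$ on $(-1,1)$, the function $\Psi^{*p}$ has positive mass outside this interval. So $\int\Psi<(\int\Psi)^p$, that is, $a_p>1$. For any admissible wave, $F=V^{-1/(p-1)}\Phi$ satisfies $F\le F^{*p}$. The Lemma with $G=\Psi$ gives $A^{p-1}\ge a_pV$.

For $p=2$, let $g=1-|\xi|/2$ on $[-1,1]$ and $g=0$ elsewhere, so that $\int g=3/2$. On $[0,1]$ one finds $g*g=\frac76-\frac\xi4-\frac{\xi^2}2+\frac{\xi^3}8$. For $0<r\le1$ it follows that
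\begin{align*}
[g*g]-\tfrac76[g]&=2r^2\big(\tfrac16-\tfrac r6+\tfrac{r^2}{32}\big)\ge0,\\
\tfrac54[g]-[g*g]&=2r\big(\tfrac1{12}-\tfrac{3r}{16}+\tfrac{r^2}6-\tfrac{r^3}{32}\big)\ge2r\big(\tfrac1{12}-\tfrac{3r}{16}+\tfrac{13r^2}{96}\big)>0 .
\end{align*}
The last quadratic has negative discriminant. The first inequality persists for $r>1$, where $[g]$ is constant. Applying the Lemma to the pairs $(F,G)=(\frac67g,\Psi)$ and $(\Psi,\frac45g)$ gives $9/7\ge a_2\ge6/5$. \qed

\medskip
{\it End of the proof of Theorem 2.} Normalize $V=m(1)=1$ as in Appendix 1. We must bound $\sigma$ from both sides. Theorem 1 and the amplitude bound show that $m(\sigma)$ is bounded in terms of $p$ and $\alpha$. Since $m(\xi)\ge\xi^\alpha$ for $\xi\ge1$, so is $\sigma$.

In the other direction, eq.(\ref{small}), Chebyshev's inequality and Theorem 5 give $1+m(b\sigma)\ge a_p(1-p/b^2)$ for $b>\sqrt p$. Since $a_p>1$, we can choose $b=b(p)$ so that $m(b\sigma)\ge(a_p-1)/2$. Because $m(\xi)\le\xi^\alpha$ on $[0,1]$, we conclude that $b\sigma\ge\min\{1,((a_p-1)/2)^{1/\alpha}\}$. \qed

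\begin{thebibliography}{99}
\bibitem{lod} A. Ludu, R. F. O'Connell and J. P. Draayer, {\it Solitons and wavelets: Scale analysis and bases}, arXiv:nlin/0008026.
\bibitem{lk} A. Ludu and P. G. Kevrekidis, {\it Math. Comput. Simul.} {\bf 74} (2007) 229.
\bibitem{zl} Z. Zong and A. Ludu, {\it The replacement rule for nonlinear shallow water waves}, arXiv:1907.11650.
\bibitem{wein} M. I. Weinstein, {\it Comm. Partial Differential Equations} {\bf 12} (1987) 1133.
\bibitem{albert} J. P. Albert, {\it Comm. Partial Differential Equations} {\bf 17} (1992) 1.
\bibitem{at} C. J. Amick and J. F. Toland, {\it Acta Math.} {\bf 167} (1991) 107.
\bibitem{fl} R. L. Frank and E. Lenzmann, {\it Acta Math.} {\bf 210} (2013) 261.
\bibitem{ls} E. Lenzmann and J. Sok, {\it A sharp rearrangement principle in Fourier space and symmetry results for PDEs with arbitrary order}, arXiv:1805.06294.
\bibitem{duran} A. Dur\'an, {\it An efficient method to compute solitary wave solutions of fractional Korteweg--de Vries equations}, arXiv:1704.08654.
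\bibitem{cs} X. Cabr\'e and Y. Sire, {\it Nonlinear equations for fractional Laplacians I}, arXiv:1012.0867.
\bibitem{bs} B. Bakker and A. Scheel, {\it Spatial Hamiltonian identities for nonlocally coupled systems}, arXiv:1712.08912.
\bibitem{cjll} E. A. Carlen, I. Jauslin, E. H. Lieb and M. P. Loss, {\it On the convolution inequality $f\ge f\star f$}, arXiv:2002.04184.
\bibitem{bll} H. J. Brascamp, E. H. Lieb and J. M. Luttinger, {\it J. Funct. Anal.} {\bf 17} (1974) 227.
\bibitem{dj} S. Dharmadhikari and K. Joag-Dev, {\it Unimodality, Convexity, and Applications} (Academic Press, 1988).
\bibitem{birn} Z. W. Birnbaum, {\it Ann. Math. Statist.} {\bf 19} (1948) 76.
\end{thebibliography}

\begin{table}[h]
\caption{Scale relations for the ground states of eq.(\ref{pde}) with $p=2$.}
\begin{center}\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{ccc}
\hline
Symbol $m$ & Closed-form solution & Proved relations\\
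\hline
$|\xi|^\alpha$, $\frac13<\alpha<1$ & none known & $A>2V$, \ $A\ge\frac{3\alpha}{3\alpha-1}V$\\
\hline
$|\xi|$ & $2V/(1+V^2x^2)$ & $A=2V$, \ $L=1/(\sqrt2V)$\\
\hline
$|\xi|^\alpha$, $1<\alpha<2$ & none known & $\frac32V<A<2V$, \ $A\le\frac{3\alpha}{3\alpha-2}V$\\
 & & $(V/2)^{1/\alpha}<1/L<\sqrt2\,V^{1/\alpha}$\\
\hline
$\sqrt{1+\xi^2}-1$ & none known & eq.(\ref{between}), strictly\\
\hline
$\xi^2$ & $\frac32V\,{\rm sech}^2(\sqrt V x/2)$ & $A=\frac32V$, \ $L=\sqrt{2/V}$\\
\hline
$\xi^2+\xi^4$ & at $V=\frac{36}{169}$: $\frac{105}{338}\,{\rm sech}^4\frac{x}{2\sqrt{13}}$, & $\frac65V\le A<\frac32V$\\
 & with $A=\frac{35}{24}V$, $L^2=13$ & $L^{-2}+L^{-4}<A-V$\\
\hline
$|\xi|^\alpha$, $\alpha>2$ & none known & $a_2V\le A<\frac32V$, \ $L^{-\alpha}<A-V$\\
\hline
\end{tabular}
\end{center}
\end{table}

\end{document}
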